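\documentclass[aps,prb,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\e}{\varepsilon}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\kb}[2]{|#1\rangle\langle #2|}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\W}{\mathcal W}
\newcommand{\M}{\mathcal M}
\newcommand{\T}{\mathcal T}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Spiral spin-tensor magnetism at weak field:\\ a proof of long-range order and a nematic phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Numerical work on the spin-1 bilinear-biquadratic chain in a spiral spin-tensor field has found three phases: ferromagnetic, dimerized and paramagnetic. We prove that the ferromagnetic spiral tensor phase has true long-range order at weak field, for every ferromagnetic coupling and every spiral pitch, commensurate or not. We also prove that the three-phase diagram is incomplete. A fourth phase surrounds the SU(3) ferromagnetic point. It has long-range spin-tensor order, while its ferromagnetic correlations decay exponentially. For both phases we obtain the spin arrow, the tensor ellipsoid and their spiral modulation exactly at leading order. The proofs use a contour argument that needs neither reflection positivity nor a sign-free path integral.
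\end{abstract}

\maketitle

\emph{Introduction}.--- A spin-1 carries a vector and a rank-2 tensor moment, and Raman lasers can couple both to the motion of cold atoms~\cite{Luo}. In a Mott insulator this coupling becomes a field that spirals between a vector and a tensor component. Zhou \emph{et al.}~\cite{Zhou} studied the resulting chain with the density-matrix renormalization group on up to 96 sites, following work on spiral vector fields~\cite{Pixley}. In terms of the bilinear-biquadratic angle $\theta$, they reported a ferromagnetic spiral tensor (FST) phase for $\theta<5\pi/4$, a dimer spiral tensor (DST) phase for $\theta>5\pi/4$, and a paramagnetic tensor (PT) phase at strong field. Only the first has long-range correlations of single-site moments.

Finite chains leave two questions open. One is whether the order survives at infinite distance; the FST correlations in Ref.~\cite{Zhou} are described as decaying algebraically. The other is what happens close to the SU(3) point $\theta=5\pi/4$, where the couplings of $^{23}$Na, $^{41}$K and $^{87}$Rb lie. This region is hard to resolve numerically even at zero field, as the debate over Chubukov's nondimerized phase shows~\cite{Chubukov,Lauchli}.

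We know of no rigorous result on either question. Contour methods treat perturbations of classical models~\cite{BKU,DFF} and anisotropic Heisenberg magnets~\cite{FL,Kennedy}. The recent method of Yin and Lucas~\cite{YinLucas} starts from a commuting Hamiltonian with a macroscopic energy barrier. Here the starting point is a gapless, noncommuting chain, and the anisotropy that orders it appears only at second order in the field. We establish the following.

\textit{i}) For every $\pi/2<\theta<5\pi/4$ and every pitch, a weak field gives long-range vector and tensor order, with four symmetry-related ground states.

\textit{ii}) Tensor order persists in a window $|\theta-5\pi/4|=O(\Omega^2)$, where $\Omega$ is the field strength. This includes the side previously assigned to the DST phase. We find the order parameters across the whole window in closed form as $\Omega\to0$.

\textit{iii}) For the Raman field, the window contains a \emph{nematic spiral tensor} (NST) phase, in which tensor order coexists with exponentially decaying ferromagnetic correlations.

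\emph{The model}.--- On an open chain of $L$ sites, let
\begin{equation}
H_{\rm spin}=\sum_{j=1}^{L-1}\left[\cos\theta\,\mathbf S_j\!\cdot\!\mathbf S_{j+1}+\sin\theta\,(\mathbf S_j\!\cdot\!\mathbf S_{j+1})^2\right]+2\Omega\sum_{j=1}^L v_j,\qquad
v_j=\cos(2\phi j)S_j^x-2\kappa\sin(2\phi j)N_j^{yz}.
\label{model}
\end{equation}
Here $N^{\alpha\beta}=\{S^\alpha,S^\beta\}/2-2\delta_{\alpha\beta}/3$ and $0<\kappa\le1$. The spin Hamiltonian printed in Ref.~\cite{Zhou} has $\kappa=1/2$. The Raman coupling from which it is derived there, $\sqrt2\Omega e^{2i\phi j}(\ket\uparrow+\ket\downarrow)\langle0|+{\rm H.c.}$, gives $\kappa=1$. We keep $\kappa$ free to cover both. Every noncollinear spiral is equivalent to one with $0<\phi<\pi/2$, which we assume.

We use the Cartesian basis $\ket x,\ket y,\ket z$, with $(S^\alpha)_{\beta\gamma}=-i\epsilon_{\alpha\beta\gamma}$. Let $\tau^{x,y,z}$ be the Pauli matrices on $\ket y,\ket z$, extended by zero on the dark state $\ket x$. Then
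\[
S^x=\tau^y,\qquad -2N^{yz}=\tau^x,\qquad Q\equiv N^{zz}-N^{yy}=\tau^z .
\]
Each term of Eq.~(\ref{model}) has two on-site symmetries. One is the $\pi$ rotation about $x$, which is the parity of the number of dark sites. The other is complex conjugation combined with $\ket y\leftrightarrow\ket z$. It exchanges $S^y$ and $S^z$ and reverses $Q$.

Define
\begin{equation}
\e=\frac{\Omega}{2|\cos\theta|\sin\phi},\qquad \beta=\frac32(1-\tan\theta),\qquad \lambda=\frac{\beta}{\e^2},\qquad \lambda_c=\frac34(1+\kappa^2).
\end{equation}
We consider small $\e>0$ in two regimes. In \emph{regime I}, $\theta\in(\pi/2,5\pi/4)$ is fixed. In \emph{regime II}, $\lambda\in\mathbb R$ is fixed and $\theta\to5\pi/4$, so that $5\pi/4-\theta\simeq\lambda\Omega^2/(6\sin^2\phi)$.

\emph{Description of the magnetic order}.--- The field selects the one-site state
\begin{equation}
u_0=\sqrt p\,\ket y-i\sqrt{1-p}\,\ket x,\qquad
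p=\begin{cases}1/2&\text{in regime I},\\ (1+\lambda_c/\lambda)/2&\text{in regime II with }\lambda>\lambda_c,\\ 1&\text{in regime II with }\lambda\le\lambda_c,\end{cases}
\label{wells}
\end{equation}
and its images under the two symmetries. We call these states \emph{wells} and denote their set by $\W$. There are four wells if $p<1$ and two if $p=1$.

In the geometric language of Ref.~\cite{Zhou}, $u_0$ has an arrow of length $l_S=2\sqrt{p(1-p)}$ along $z$. Its ellipsoid has axis lengths $\sqrt p$, $\sqrt{1-p}$ and $2p-1$ along $x$, $y$ and $z$. Its tensor order parameter is $\av Q=p$.

\emph{Spiral spin-tensor order}.--- Below, $o(1)$ tends to zero as $\e\to0$, uniformly in $L$, in the sites and in the choice of ground state. It is also locally uniform in the fixed parameters, away from $\lambda=\lambda_c$. Reduced density matrices are denoted by $\rho$.

\begin{theorem}\label{order}
The following hold in both regimes.

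(a) For every ground state of Eq.~(\ref{model}) there is a probability vector $(\pi_u)_{u\in\W}$ such that
\[
\rho_{ij}=\sum_{u\in\W}\pi_u\,\kb uu\otimes\kb uu+o(1)
\]
for all $i\ne j$ at distance at least $\e^{-2}$ from the ends. In particular, however large $|i-j|$ is,
\begin{equation}
\av{Q_iQ_j}=p^2+o(1),\qquad \av{S^y_iS^y_j+S^z_iS^z_j}=l_S^2+o(1).
\label{LRO}
\end{equation}

(b) For each $u\in\W$, the infinite chain has a ground state $\omega_u$ with $\rho_j=\kb uu+o(1)$ at every site.

(c) Let $g=\e/\sin\phi$. In $\omega_u$ one has $\rho_j=\bar\rho_j-g\{v_j,\kb uu\}$, where $\bar\rho_j$ varies slowly: the average of $\|\bar\rho_{j+1}-\bar\rho_j\|$ over any $1/\e$ or more consecutive sites is $o(\e)$.
\end{theorem}

For $u=u_0$, the spiral term in (c) gives
\begin{equation}
\begin{aligned}
\delta\av{S^x_j}&=-2gp\cos2\phi j, &\qquad \delta\av{S^y_j}&=g\kappa l_S\sin2\phi j,\\
\delta\av{N^{xz}_j}&=-\tfrac12gl_S\cos2\phi j, &\qquad \delta\av{N^{yz}_j}&=g\kappa p\sin2\phi j .
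\end{aligned}
\end{equation}
In regime I the tip of the arrow therefore runs around an ellipse with axis ratio $\kappa$. For $p=1$ the ellipse collapses onto the $x$ axis, but the ellipsoid still rocks about that axis, a quarter period out of step with the arrow.

The proof has three steps. Appendix~\ref{A} shows that the wells minimize the second-order energy. Appendix~\ref{B} shows that cutting and rejoining the chain costs only $o(\e)$, which gives each defect a definite energy above the \emph{exact} ground state. Appendices~\ref{C} and \ref{D} turn this into a convergent sum over space-time contours with complex weights. Removing a defect by applying a symmetry to part of the system is Peierls' idea; see Refs.~\cite{YinLucas,Scheer} for recent quantum versions. Our exponential weights follow Combes and Thomas~\cite{CT}, and exponential localization was combined with contours in Ref.~\cite{FL}.

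\emph{The nematic phase and phase transitions}.--- For $\lambda\le\lambda_c$, Theorem~\ref{order} says only that the ferromagnetic order is small. To identify a separate phase we need it to vanish at nonzero field.

\begin{theorem}\label{decay}
For each $\phi$ there are $\eta_0,\e_0,c,C>0$ with the following property. If $|\lambda|+1-\kappa\le\eta_0$ and $0<\e<\e_0$, then every ground state satisfies
\begin{equation}
|\av{S_i^\alpha S_j^{\alpha'}}|\le Ce^{-c\e|i-j|},\qquad \alpha,\alpha'\in\{y,z\},
\end{equation}
whenever $i$ and $j$ are at distance at least $|i-j|+\e^{-3}$ from the ends.
\end{theorem}

The proof is in Appendix~\ref{E}. In the same region $\av{Q_iQ_j}=1+o(1)$ at all distances, so the director spontaneously chooses between $y$ and $z$. This is the NST phase. Theorem~\ref{decay} separates it from the FST phase, and Eq.~(\ref{LRO}) separates it from the DST and PT phases of Ref.~\cite{Zhou}.

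For the Raman field at small fixed $\e$, ferromagnetic order is thus absent for $|\lambda|\le\eta_0$ and present at, say, $\lambda=2\lambda_c$. A transition occurs in between. For every $\kappa$, the limiting magnetization turns on at $\lambda_c$:
\begin{equation}
l_S=\sqrt{1-(\lambda_c/\lambda)^2}\quad(\lambda>\lambda_c),\qquad
\frac{5\pi}4-\theta_c\simeq\frac{(1+\kappa^2)\,\Omega^2}{8\sin^2\phi}.
\label{onset}
\end{equation}
For $\kappa=1$ and the pitch $\phi=\pi/6$ used in Ref.~\cite{Zhou}, the onset is at $\theta_c\simeq5\pi/4-\Omega^2$. Both ordered phases must end as $\Omega$ grows. Each $v_j$ has a nondegenerate lowest level and a gap of at least $\kappa$, so the ground state is unique at strong field~\cite{Yarotsky}.

\emph{Discussion and conclusions}.--- The NST phase has a simple origin. A modulated field lowers the energy at second order, and only the bright part of a spin responds to it. A spin polarized along $y$ or $z$ is half dark, whereas $\ket y$ and $\ket z$ are entirely bright. Near the SU(3) point the exchange energy is too weak to offset this gain.

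At $\theta=5\pi/4$ and $\kappa=1$, the sector without dark sites is a spin-1/2 ferromagnet in a helical field. Ising order in such two-component systems is known from field theory and numerics~\cite{Cole,ZKL}. Our theorems prove that it appears as nematic order in the full spin-1 chain, and that it survives when the dark population is not conserved.

In summary, spiral spin-tensor order exists in the thermodynamic limit, and it occurs both with and without ferromagnetism. The results are for weak fields, and we give no numerical value for the threshold. We have not proved that ferromagnetic order vanishes exactly for all $\lambda<\lambda_c$, or at $\kappa=1/2$. Equation~(\ref{onset}) is therefore established as the onset of the limiting magnetization. Dimer order, including whether a small amount coexists with the NST order, remains open.

\appendix

\section{The second-order energy}\label{A}

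Constants $C,c>0$ are independent of $\e$ and of all lengths. Let $P_j$ and $P^0_j$ project the bond $(j,j+1)$ onto total spin 1 and 0. The swap of the two sites is $1-2P_j$. Up to a constant, the exchange term equals $2|\cos\theta|(P_j+\beta P_j^0)$. The matrices
\[
A_j=\sin[(2j+1)\phi]\,\tau^y-\kappa\cos[(2j+1)\phi]\,\tau^x
\]
satisfy $A_j-A_{j-1}=2\sin\phi\,v_j$ and $v_j-v_{j+1}=2\sin\phi\,A_j$. Put $w_j=A_j\otimes1-1\otimes A_j$ on bond $j$. Dividing Eq.~(\ref{model}) by $2|\cos\theta|$, summing by parts and shifting the energy gives
\begin{equation}
H=\sum_{j=1}^{L-1}h_j+\e\big(A_L^{(L)}-A_0^{(1)}\big),\qquad h_j=k_j+\e w_j+\e^2(\lambda'P^0_j-e_*).
\label{H}
\end{equation}
Superscripts in parentheses label sites, and $e_*$ is fixed below. In regime I, $k_j=P_j+\beta P_j^0$ and $\lambda'=0$. In regime II, $k_j=P_j$ and $\lambda'=\lambda$. We write $H_B$ for the sum of $h_j$ over the bonds of an interval $B$.

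Since $w_j$ is odd under the swap, $w_j=P_jw_j+w_jP_j$. Hence
\begin{gather}
\tfrac12k_j-C\e^2\le h_j\le2k_j+C\e^2,\label{crude}\\
h_j\ge D_j^\dagger D_j+\e^2(G_j-e_*),\qquad D_j=P_j(1+\e w_j),\quad G_j=\lambda'P_j^0-w_jP_jw_j .\label{square}
\end{gather}
In regime II, Eq.~(\ref{square}) is an equality.

Let $\M$ be the manifold of one-site states with $k_j(u\otimes u)=0$. In regime I it is the sphere of spin coherent states, given by $u\cdot u\equiv\sum_\alpha u_\alpha^2=0$. In regime II it is $\mathbb{CP}^2$. The \emph{symbol} of an operator is its expectation in $u\otimes u\otimes\cdots$. The symbol of $G_j$ is $\lambda'|u\cdot u|^2/3-2\,{\rm Var}_uA_j$.

\emph{Regime II.} The average of this symbol over $j$ is
\begin{equation}
e(u)=-\bar\kappa p+\av{\tau^y}_u^2+\kappa^2\av{\tau^x}_u^2+\frac\lambda3|u\cdot u|^2,\qquad \bar\kappa=1+\kappa^2,\quad p=|u_y|^2+|u_z|^2.
\label{eII}
\end{equation}
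For $\lambda\le0$ the minimizers are $\ket y$ and $\ket z$. For $\lambda>0$, put $s_\pm=p\pm(p^2-\av{\tau^y}_u^2)^{1/2}$, so that $0\le s_-\le s_+\le2$. Since $|u_y^2+u_z^2|^2=p^2-\av{\tau^y}_u^2$, we have $|u\cdot u|\ge|s_+-1|$. Thus
\[
e(u)\ge s_-(s_+-\bar\kappa/2)-\bar\kappa s_+/2+\lambda(s_+-1)^2/3 .
\]
For $s_+\le\bar\kappa/2$ the right side is at least $s_+^2-\bar\kappa s_+\ge-\bar\kappa/2$. For larger $s_+$ it is minimized at $s_-=0$ and $s_+=1+\min(1,\lambda_c/\lambda)$, with a value below $-\bar\kappa/2$. Equality requires $\av{\tau^x}_u=0$ and fixes the relative phase of $u_x$. This gives exactly the wells (\ref{wells}).

\emph{Regime I.} Here we use three sites. Let $K=k_j+k_{j+1}$ and $W=w_j+w_{j+1}$, and let $\Pi$ project onto $\ker K$. Since $\Pi W\Pi=0$, completing a square gives
\[
K+\e W\ge(1-C\e)K+\e(\Pi W+W\Pi)\ge-\e^2\Pi WK^{-1}W\Pi-C\e^3.
\]
To find the symbol, quantize along the direction $\mathbf n$ of $u$. Set $a_j=\langle0|A_j\ket1$ and $b_j=\langle-1|A_j\ket1$. In the one-magnon sector, $K$ is half the Laplacian of a three-site path. This sector contributes $2|a_j|^2+2|a_{j+1}|^2$ to $\av{WK^{-1}W}$.

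In the two-magnon sector, let $f_i$ be the amplitude for site $i$ to be in $\ket{-1}$. Let $f_i'$ be the amplitude for site $i$ to be in $\ket1$ and the other two in $\ket0$. The quadratic form of $K$ is
\[
\frac12\sum_{i=1,2}\big(|f_i-f_{i+1}|^2+|f'_i-f'_{i+1}|^2\big)+\frac\beta3\big(|f_1+f_2-f_3'|^2+|f_2+f_3-f_1'|^2\big).
\]
The source $Wu^{\otimes3}$ has $f=(b_j,\,b_{j+1}-b_j,\,-b_{j+1})$ and $f'=0$. In the reflection-even sector a constant $f'$ removes the $\beta$ term, and the contribution is $|b_j-b_{j+1}|^2$. In the odd sector the form is $|f_1|^2+|f_3'|^2+\frac23\beta|f_1-f'_3|^2$. The contribution is $(1-c_\beta)|b_j+b_{j+1}|^2$, where $c_\beta=2\beta/(3+4\beta)$.

For a coherent state, ${\rm Var}\,\tau^y=(1-n_x^2)/2$ and ${\rm Var}\,\tau^x=(1+n_x^2)/2-n_y^2n_z^2$. Also $\langle-1|\tau^y\ket1=0$ and $|\langle-1|\tau^x\ket1|^2=n_x^2+n_y^2n_z^2$. The averaged symbol of $-\frac12WK^{-1}W$ is therefore
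\begin{equation}
e(u)=-\frac{1+\kappa^2}2+\Big(\frac{1-\kappa^2}2+c_\beta\kappa^2\cos^2\phi\Big)n_x^2+\kappa^2(1+c_\beta\cos^2\phi)\,n_y^2n_z^2 .
\end{equation}
Its minimizers are $\mathbf n=\pm\hat y,\pm\hat z$, again the wells. At these points it agrees with the averaged symbol of $G_j$.

In both regimes we set $e_*=\min_\M e$. We have shown that
\begin{equation}
H_B\ge\e^2\sum_j(\tilde G_j-e_*)-C\e^2-C\e^3|B|.
\label{lower}
\end{equation}
The bounded operators $\tilde G_j$ act on at most three consecutive sites of $B$. Their symbols on $\M$ are $e(u)$ plus terms proportional to $e^{\pm4i\phi j}$, which have bounded partial sums.

We also need two product trial states.

(T1) On $n$ sites, there is a state with both ends in a given well $u$ and energy at most $C\e^2+C\e^3n$. At interior sites take $u_j\propto u-gv_ju$. Then $u_{j+1}-u_j=2\e A_ju+O(\e^2)$, with $A_ju\perp u$, and $u_j\cdot u_{j+1}=u\cdot u+O(\e^2)$. Hence $\av{k_j+\e w_j}=-2\e^2\,{\rm Var}_uA_j+O(\e^3)$, and summing gives the claim.

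(T2) Two points of $\M$ at distance at most $\zeta$, where $\zeta\ge\e$, can be joined over $\lceil\zeta/\e\rceil$ bonds with energy at most $C\zeta\e$. To see this, follow a geodesic and use Eq.~(\ref{crude}).

\section{Cutting and joining the chain}\label{B}

\begin{lemma}\label{block}
Consider a sequence of states on intervals $B$ with $\e\to0$, $|B|\to\infty$, $\e|B|\to0$ and $\av{H_B}\le C\e^2|B|$. Along a subsequence there is a probability measure $\mu$ on $\M$ such that, for each $r$, all $r$-site marginals converge uniformly to $\int(\kb uu)^{\otimes r}d\mu$. Moreover,
\[
\liminf\frac{\av{H_B}}{\e^2|B|}\ge\int(e-e_*)\,d\mu .
\]
\end{lemma}

\begin{proof}
Purify the state to a vector $\psi$. By Eq.~(\ref{crude}), $\sum\av{k_j}\le C\e^2|B|$. A transposition $(ij)$ is a product of adjacent swaps that uses each bond at most twice. Telescoping gives
\begin{equation}
\|\psi-(ij)\psi\|^2\le16|B|\sum_l\av{P_l},
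\label{swap}
\end{equation}
which tends to zero. All $r$-site marginals thus share the same subsequential limit, supported on symmetric tensors. By the bosonic de Finetti theorem~\cite{HM}, a consistent family of such states is a mixture of pure product states. Since $\sum\av{k_j}\to0$, the mixing measure is supported on $\M$. The energy bound follows from Eq.~(\ref{lower}).
\end{proof}

The model parameters may converge along the sequence instead of being fixed. This gives the local uniformity stated before Theorem~\ref{order}.

In the next lemma, the first site of an interval may be free, carry the end term of Eq.~(\ref{H}), or be frozen in a well.

\begin{lemma}\label{pin}
There is a function $\delta(\e)=o(\e)$ such that, on any interval with at least $\e^{-11/10}$ sites, freezing the last site in a suitable well raises the ground-state energy by at most $\delta$. The mirror statement also holds.
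\end{lemma}

\begin{proof}
Let the interval have $n$ sites, and let $E(b)$ be the ground-state energy of its first $b$ sites. Fix $\zeta\in(0,1)$. Choose $\gamma\in(0,1)$ such that $e(u)\le e_*+2\gamma$ implies ${\rm dist}(u,\W)\le\zeta$. Put $n'=n-\lceil\zeta/\e\rceil$.

\emph{Choosing a cut.} Let $b\le n'$ minimize $E(b)-\gamma\e^2b$. This function is at least $-C\e$ for $b\le1/\e$. By (T1), it is at most $-c\gamma\e^{9/10}$ at $n'$. Thus $b>1/\e$ for small $\e$.

Minimality gives $E(b-r)\ge E(b)-\gamma\e^2r$. So any state of the first $b$ sites with energy $E(b)+E'$ satisfies
\begin{equation}
\sum_{\text{last $r$ bonds}}\av{h_j}\le\gamma\e^2r+E'.
\label{tail}
\end{equation}
Let $\psi$ be a ground state on these sites, and number them $1,2,\dots$ from the right. Put $R=\lceil\e^{-4/7}\rceil$. Equations~(\ref{crude}) and (\ref{tail}) give $\sum_{i\le2R}\av{k_i}\le C\e^2R$.

Let $\Pi_r$ project onto the kernel of $\sum_{i<r}k_i$. The gap of this operator is at least $c/r^2$. Indeed, the interchange process on a weighted graph has the same gap as the random walk~\cite{CLR}. This applies directly in regime II. In regime I, use $k_i\ge c(1-\mathbf S_i\cdot\mathbf S_{i+1})$ and write each spin as two spins $1/2$. Consequently,
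\begin{equation}
\|(1-\Pi_{2R+1})\psi\|\le C\e R^{3/2}=o(1).
\label{sym}
\end{equation}

\emph{Freezing the end.} For $u\in\M$, let $\Lambda_r$ project sites $1,\dots,r$ onto $u^{\otimes r}$. Set
\begin{equation}
f=\frac1R\sum_{r=R+1}^{2R}\Lambda_r .
\label{filter}
\end{equation}
In $f\psi$ the last $R$ sites are exactly in the state $u$. With $H$ now the Hamiltonian of these $b$ sites, the standard localization identity reads
\begin{equation}
\av{f\psi,(H-E(b))f\psi}=\tfrac12\av{[f,[H,f]]}=\sum_{i\le2R}\big(\av{f\psi,h_if\psi}-{\rm Re}\av{f^2\psi,h_i\psi}\big).
\label{IMS}
\end{equation}
Let $O$ be $k_i$ or $P_i$. It commutes with $\Lambda_r$ for $r\ne i$, and $O\Lambda_{i+1}=0$. In terms of the mutually orthogonal projectors $\Lambda'_i=\Lambda_i-\Lambda_{i+1}$, this gives $[O,\Lambda_i]=\Lambda'_{i-1}O\Lambda'_i-{\rm H.c.}$ Therefore
\begin{equation}
\sum_i\Big(|\av{[f,[k_i,f]]}|+\|[P_i,f]\psi\|^2\Big)\le\frac{C\av{\Lambda_R}}{R^2}.
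\label{comm}
\end{equation}

Now average over $u$ with the invariant probability measure on $\M$. By Schur's lemma, $\int\Lambda_r\,du=\Pi_r/d_r$. Here $d_r=2r+1$ in regime I and $d_r=(r+1)(r+2)/2$ in regime II. Hence
\[
F\equiv\int f^2du=\sum_{r=R+1}^{2R}\frac{c_r\Pi_r}{d_r},\qquad 0\le c_r\le\frac2R,\qquad\sum_rc_r=1.
\]
We have $\|F\|\le1/d_R$, and Eq.~(\ref{sym}) gives $\av F\ge1/(8d_R)$.

It remains to bound the field terms in Eq.~(\ref{IMS}). Use $w_i=P_iw_i+w_iP_i$ and commute $P_i$ through $f$ or $F$. Equation~(\ref{comm}) and the Cauchy--Schwarz inequality give
\[
\e\sum_{i\le2R}\int|\av{f\psi,w_if\psi}|\,du\le\frac{C\e\sqrt R}{d_R}\,(\e^2R+R^{-2})^{1/2}.
\]
Only the term $r=i$ of $F$ fails to commute with $P_i$, and $[P_i,\Pi_i]\Pi_{2R+1}=0$. So Eq.~(\ref{sym}) gives
\[
\e\sum_{i\le2R}|\av{F\psi,w_i\psi}|\le\frac C{d_R}(\e^2R+\e^2R^{3/2}).
\]
The $\lambda'$ terms contribute at most $C\e^2R/d_R$. Dividing by $\av F$, we find a $u\in\M$ for which the normalized vector $f\psi$ has energy at most $E(b)+C\e^{8/7}$.

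\emph{Moving to a well.} Apply Eq.~(\ref{tail}) and Lemma~\ref{block} to the last $\lceil\e^{-9/10}\rceil$ bonds of this vector. The last site is pure, so $\mu$ is a point mass. It follows that $e(u)\le e_*+\gamma+o(1)$, and $u$ lies within $\zeta$ of a well.

Extend the state to $n$ sites using (T2) and then (T1). Its energy is at most
\[
E(b)+C\e^3(n'-b)+C\zeta\e+o(\e)\le E(n')+C\zeta\e+o(\e),
\]
by the minimality of $b$. Equation~(\ref{crude}) gives $E(n')\le E(n)+C\zeta\e$. The constant $C$ does not depend on $\zeta$, which was arbitrary.
\end{proof}

Let $E_0$ be the ground-state energy of the whole chain. Take any number of intervals $B$, each of at most $1/\e$ sites, separated from one another and from the ends by at least $\e^{-11/10}$ sites. Then
\begin{equation}
H-E_0\ge\sum_B\big(H_B-2\delta-C\e^2\big).
\label{coercive}
\end{equation}
To prove this, let $E_I$ be the ground-state energies of the complementary segments $I$. By Eq.~(\ref{crude}),
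\[
H\ge\sum_IE_I+\sum_B(H_B-C\e^2).
\]
For an upper bound on $E_0$, use Lemma~\ref{pin} to freeze the inner ends of each segment in wells, one end after the other. The symmetries act transitively on $\W$. Working from left to right, transform each segment's state so that the wells facing each other across every $B$ agree. The antiunitary symmetry is allowed here because the segments are unentangled. Filling each $B$ with (T1) gives $E_0\le\sum_IE_I+\sum_B(2\delta+C\e^2)$, as required.

\section{Contours with complex weights}\label{C}

Divide part of the chain into consecutive cells labeled by $a$, and attach commuting observables $m_a$ to them. Fix at most four reference values, spaced by at least $4\varrho$. The label $s_a$ is the reference value within $\varrho$ of $m_a$ if there is one, and is $*$ otherwise. Define
\[
\chi_a=\min\Big\{1,\ \varrho^{-1}\min_s\max\big(|m_a-s|,|m_{a+1}-s|\big)\Big\},
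\]
where $s$ runs over the reference values. Then $\chi_a=1$ unless $s_a=s_{a+1}\ne*$.

We make the following assumption, with parameters $\Delta,M>0$ and an integer $d$. Let $X$ be any set of cells with mutual distances at least $d$. Let $\Phi=\sum_{a\in X}\Phi_a(m_a,m_{a+1})$, where each $\Phi_a$ is real with Lipschitz constant at most $M/\varrho$ in the maximum norm. Then
\begin{equation}
{\rm Re}\big[e^\Phi(H-E_0)e^{-\Phi}\big]\ge\Delta\sum_{a\in X}\big(\chi_a-\tfrac12\big),
\label{hyp}
\end{equation}
where Re denotes the Hermitian part.

Let $\T=e^{-(M/\Delta)(H-E_0)}$. It is a contraction that fixes any ground state $\psi$. Inserting label projectors between the factors of $\av{\psi,\T\cdots\T\psi}$ defines a complex measure $\nu$ on the labels of a space-time rectangle. Its marginal at any one time is the true distribution of labels in $\psi$.

A \emph{cylinder} prescribes the labels at some vertices and leaves the others free. A plaquette is \emph{good} if its four corners have the same label and that label is not $*$. Otherwise it is \emph{bad}. Plaquettes that share a corner belong to the same connected set.

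\begin{lemma}\label{contour}
Assume Eq.~(\ref{hyp}).

(a) A cylinder that prescribes all corners of $n$ bad plaquettes has $|\nu|\le e^{-Mn/(6d)}$.

(b) If $M/d$ exceeds an absolute constant, then ${\rm Prob}_\psi(s_a=s,\ s_{a'}\ne s)\le Ce^{-M/(6d)}$ for all $a,a',s$.
\end{lemma}

\begin{proof}
(a) For $0\le t\le M/\Delta$, put $\varphi_t=e^{t\Delta\sum_X\chi_a}e^{-t(H-E_0)}\varphi$. Equation~(\ref{hyp}) gives $\frac d{dt}\|\varphi_t\|^2\le\Delta|X|\,\|\varphi_t\|^2$. Hence
\[
\big\|\one[\chi_a=1\text{ for all }a\in X]\,\T\big\|\le e^{-M|X|/2}.
\]
Taking the adjoint gives the same bound with the projector on the right.

Suppose instead that each $a\in X$ jumps from a prescribed reference value $s(a)$ to a different one. Choose
\[
\Phi_a=M\min\{1,(|m_a-s(a)|-\varrho)_+/\varrho\}.
\]
Then $\Phi=0$ before the step and $\Phi=M|X|$ after it. Equation~(\ref{hyp}) gives $\|e^\Phi\T e^{-\Phi}\|\le e^{M|X|/2}$, so this step also has norm at most $e^{-M|X|/2}$.

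A bad plaquette has $\chi_a=1$ on its lower edge, or on its upper edge, or contains such a jump. Among $n_t$ bad plaquettes in one time step, we can select at least $n_t/(3d)$ of one type with spacing at least $d$. Free labels sum to the identity. Multiplying the norms of all steps proves (a).

(b) Use the rectangle between columns $a$ and $a'$, with times $0,\dots,T$. Let $I$ be the indicator of the label $s$. The probability in question is the $\nu$-expectation of $I_{a,0}(I_{a,0}-I_{a',0})$.

Write this difference as a sum of gradients of $I$ along the bottom side. An edge with nonzero gradient borders only bad plaquettes, so it belongs to a unique bad component $\Gamma$. The gradient restricted to the edges of $\Gamma$ has zero circulation around every plaquette. Its sum along the bottom therefore vanishes unless $\Gamma$ touches both the bottom and another side.

The number of such connected sets with $n$ plaquettes is at most $C^n(1+|a-a'|\one[n\ge T])$. The event that $\Gamma$ is a component, together with the label at $(a,0)$, splits into at most $C^n$ cylinders. On each of them the summand is a constant of size at most $n$. By (a), the probability is at most
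\[
\sum_{n\ge1}C^n\big(1+|a-a'|\one[n\ge T]\big)e^{-Mn/(6d)}.
\]
Letting $T\to\infty$ proves (b).
\end{proof}

\section{Proof of Theorem \ref{order}}\label{D}

Choose a one-site observable $O$ whose expectations in the wells are distinct, and use these as reference values. In regime I take $O=S^y+2S^z$. Let $m_a$ be the average of $O$ over a cell of $\ell$ sites. Since $\delta=o(\e)$, we can choose $\ell$ with
\[
\ell\ge\e^{-9/10},\qquad\e\ell\to0,\qquad\delta=o(\e^2\ell).
\]
We use only cells at distance more than $\e^{-11/10}$ from the ends. Put $d=\lceil\e^{-11/10}/\ell\rceil+3$ and $M=\e^{-1/4}$, so that $M/d\to\infty$.

\emph{Verifying Eq.~(\ref{hyp}).} Let $B$ consist of cells $a$ and $a+1$. In the setting of Lemma~\ref{block}, convergence of moments shows that $(m_a,m_{a+1})$ converges in law to $(\av O_u,\av O_u)$, with $u$ distributed by $\mu$. Let $\chi(u)$ be the corresponding value of $\chi_a$. It is continuous and vanishes on $\W$. By compactness, $2(e-e_*)\ge c_1(\chi-1/8)$ on $\M$ for some $c_1>0$. For small $\e$ we then have
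\begin{equation}
H_B\ge\Delta(\chi_a-\tfrac14),\qquad\Delta=c_1\e^2\ell,
\label{cell}
\end{equation}
because a sequence of states violating this bound would contradict Lemma~\ref{block}.

In the product eigenbasis of $O$, passing from $H$ to ${\rm Re}(e^\Phi He^{-\Phi})$ multiplies each matrix element by the hyperbolic cosine of the change in $\Phi$. A bond term changes $\Phi$ by at most $CM/\ell$. The terms $k_j$ inside a cell commute with $\Phi$. For each $B$ this leaves three terms of norm $O(1)$ and $O(\ell)$ terms of norm $O(\e)$. The error per $B$ is at most $CM^2/\ell^2=o(\Delta)$. Together with Eqs.~(\ref{coercive}) and (\ref{cell}), this proves Eq.~(\ref{hyp}).

\emph{Part (a).} In a ground state $\psi$, Eq.~(\ref{coercive}) with a single $B$ gives $\av{H_B}\le o(\e^2\ell)$. Every limiting measure in Lemma~\ref{block} is therefore supported on $\W$. Identify labels with wells. For $j$ in a cell adjacent to $a$, it follows that
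\[
\|\one[s_a=*]\psi\|=o(1),\qquad\big\|(1-\kb uu_j)\,\one[s_a=u]\psi\big\|=o(1).
\]
Fix a cell $a_0$ and put $\psi_u=\one[s_{a_0}=u]\psi$. Lemma~\ref{contour}(b) gives $\one[s_a=u]\psi=\psi_u+o(1)$, uniformly in $a$. Thus $\psi=\sum_u\psi_u+o(1)$, and $\kb uu_j\psi_u=\psi_u+o(1)$ at every bulk site. For $u\ne u'$, a two-site observable has matrix element $o(1)$ between $\psi_u$ and $\psi_{u'}$, as one sees by choosing $a$ away from its support. This proves (a).

\emph{Part (b).} Let $\omega$ be a local limit of finite-chain ground states as both ends recede. Some well $u$ has $\omega(\one[s_a=u])\ge1/5$ for all $a$. Condition $\omega$ on $s_a=u$ and take a subsequential limit $a\to\infty$. The resulting state $\omega_u$ has $\rho_j=\kb uu+o(1)$ and satisfies $\omega_u\le5\omega$. Ground states form a face of the state space~\cite{BR}, so $\omega_u$ is a ground state. The symmetries give the states for the other wells.

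\emph{Part (c).} On $\W$, the averaged symbol of $G_j$ equals $e_*$. Equation~(\ref{square}) and $\av{H_B}\le o(\e^2\ell)$ therefore give $\sum_{j\in B}\av{D_j^\dagger D_j}=o(\e^2\ell)$. This holds in $\omega$, and hence in $\omega_u$.

For any Hermitian one-site $O$, put $O^-=O_j-O_{j+1}$. Then
\[
\av{O^-}=2{\rm Re}\av{O^-P_j}=2{\rm Re}\av{O^-D_j}-2\e\,{\rm Re}\av{O^-P_jw_j}.
\]
The absolute value of the first term averages to $o(\e)$. By (b) and $\av{A_j}_u=0$, the second term is $-2\e\av{\{O,A_j\}}_u+o(\e)$. Since $2\e A_j=-g(v_{j+1}-v_j)$, this proves (c). \qed

\section{Proof of Theorem \ref{decay}}\label{E}

We work in regime II and put $\eta=|\lambda|+1-\kappa+\sqrt\e$, which is small. The wells are $\ket y$ and $\ket z$. A single dark excitation costs energy of order $\e^2$, so we first sharpen Eq.~(\ref{coercive}) to that scale. We then apply Appendix~\ref{C} to the Kramers--Wannier dual of the dark parity.

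Let $q_{ij}=1-\kb{yy}{yy}-\kb{zz}{zz}$ on sites $i,j$, and let $q_j=q_{j,j+1}$. On bond $j$ define
\[
n_j=\kb xx\otimes1+1\otimes\kb xx+2\kb{yz}{yz}+2\kb{zy}{zy}\ge q_j,\qquad h_j^*=P_j+\e^2n_j .
\]

\emph{Removing the first-order field.} The operators $\gamma_j=-w_j(1-2P_j)/(2\sin^2\phi)$ are anti-Hermitian. The unitary $U=\prod_{j\,\rm even}e^{\e\gamma_j}\prod_{j\,\rm odd}e^{\e\gamma_j}$ respects both symmetries and conserves the dark number. We claim that $H'=U^\dagger HU$ is, apart from end terms, a sum of symmetric six-site terms
\begin{equation}
h'_j=\frac15\sum_{|i-j|\le2}h_i^*+\e^2Y_j+V_j,\qquad\pm V_j\le C\sqrt\e\Big(\sum_{|i-j|\le2}h_i^*+\e^3\Big).
\label{normal}
\end{equation}
Here $Y_j$ is the translate of a fixed bond operator with coefficients $O(\eta)$. It consists of a diagonal part vanishing on $\ket{yy}$ and $\ket{zz}$, and of terms $\kb{\alpha\alpha}{\alpha'\alpha'}$ with $\alpha\ne\alpha'$. The end terms act on the outermost ten sites. They are bounded below by $-C\e$ and have expectation $O(\e)$ in a uniform well state.

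To prove the claim, start from the equality (\ref{square}). Let $\Pi$ project sites $j-2,\dots,j+3$ onto symmetric tensors, so that $1-\Pi\le C\sum_{|i-j|\le2}P_i$. The identity $2A_j-A_{j-1}-A_{j+1}=4\sin^2\phi\,A_j$ gives $[P_j,\sum_i\gamma_i]\Pi=-w_j\Pi$. Hence
\[
U^\dagger D_jU=P_j+O(\e)(1-\Pi)+O(\e^2).
\]
It follows that $U^\dagger D_j^\dagger D_jU-P_j$ obeys the bound stated for $V_j$.

Next, $U^\dagger G_jU=G_j+\e[G_j,\sum_i\gamma_i]+O(\e^2)$. The commutator is odd under $\ket z\to-\ket z$. Its matrix elements within the span of $\ket y^{\otimes6}$ and $\ket z^{\otimes6}$ therefore vanish. Its contribution to the energy is at most $C\e^3\av{\sum_{|i-j|\le2}q_i}^{1/2}$ in absolute value, which also fits in $V_j$.

Any bounded Hermitian $Z$ with $\Pi Z\Pi=0$ satisfies $\e^2|\av Z|\le C\e^2\av{1-\Pi}^{1/2}$, so $\e^2Z$ fits in $V_j$ as well. We use this twice. First, summation by parts turns the oscillating part of $G_j$ into differences of one operator placed on two adjacent bonds, and these have $\Pi Z\Pi=0$. Second, we may replace the mean of $G_j-e_*$ by any bond operator with the same symbol. By Eq.~(\ref{eII}), that symbol is
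\[
2|u_x|^2+4|u_yu_z|^2-(1-\kappa^2)\big(|u_x|^2+2|u_yu_z|^2+2{\rm Re}\,\bar u_y^2u_z^2\big)+\frac\lambda3\sum_{\alpha\ne\alpha'}\big(\bar u_\alpha^2u_{\alpha'}^2-|u_\alpha u_{\alpha'}|^2\big).
\]
The first two terms are the symbol of $n_j$, and the rest define $Y_j$. This proves Eq.~(\ref{normal}).

\emph{Bounding pair creation.} Let $X=\kb\alpha{\alpha'}$ with $\alpha\ne\alpha'$. In any state of $n\ge2$ sites,
\begin{equation}
\Big|\sum_j\av{X_jX_{j+1}}\Big|\le C\Big(1+\sum_j\av{q_j}+n^2\sum_j\av{P_j}\Big).
\label{pair}
\end{equation}
To see this, let $N=n-\max(N_y,N_z)$, where $N_\alpha$ counts sites in $\ket\alpha$. For each $i$ we have $N-1\le\sum_{j\ne i}q_{ij}$. Move $j$ next to $i$ using Eq.~(\ref{swap}), and average over $i$. This bounds $\av N$ by the right side of Eq.~(\ref{pair}).

A sum $\Xi$ of $X_j$ over any subset of sites is an SU(2) ladder operator. Thus $\Xi^\dagger\Xi\le N_{\alpha'}(N_\alpha+1)\le n(N+1)$, and likewise $\Xi\Xi^\dagger\le n(N+1)$.

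Let $\bar X$ be the mean of $X_r$ over $r>n/2$. For $j\le n/2$, telescoping gives $X_{j+1}=\bar X-\sum_{i>j}t_i(X_{i+1}-X_i)$, with $0\le t_i\le1$ independent of $j$. Hence
\[
\sum_{j\le n/2}X_jX_{j+1}=\Big(\sum_{j\le n/2}X_j\Big)\bar X-\sum_it_i\,\Xi_i(X_{i+1}-X_i),\qquad\Xi_i=\sum_{j\le n/2,\ j<i}X_j .
\]
The first term has expectation at most $2\av{N+1}$ in absolute value. In the second, $\Xi_i$ commutes with $P_i$ and $X_{i+1}-X_i$ is odd under the swap. Its expectation is therefore bounded by
\[
C\sum_i\big(n\av{N+1}\av{P_i}\big)^{1/2}\le C\Big(\av{N+1}+n^2\sum_i\av{P_i}\Big).
\]
The remaining bonds follow by reflection, which proves Eq.~(\ref{pair}).

For an interval $J$ of at least six sites, write the sum of the $h'_j$ supported in $J$ as $H'_J=K_J+W_J$. Here $K_J$ collects the terms $h_i^*$, each with a weight in $[1/5,1]$. Applying Eq.~(\ref{pair}) to pieces of length at most $1/\e$, and using Eq.~(\ref{normal}), gives
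\begin{equation}
\pm W_J\le C\eta\,(K_J+\e^2+\e^3|J|),\qquad h'_j\ge-C\eta\e^2 .
\label{relative}
\end{equation}
In a uniform well state, $\av{h'_j}=O(\e^{7/2})$.

\emph{Sharper joining.} Fix a large $\xi$, put $R=\lceil\xi/\e\rceil$, and require $\eta\le c\xi^{-3}$ with $c$ small. Until $\xi$ is chosen below, constants do not depend on it.

Consider an interval of $n\ge10R$ sites whose left end is free or has five sites frozen in one well. If the left end is the physical end, require $n\ge\e^{-3}/2$ instead. We claim that freezing the last five sites in a suitable well costs at most $CR^{-2}$.

Let $E(b)$ be the ground-state energy of $H'$ restricted to the first $b$ sites. Let $b\in[10,n]$ minimize $E(b)-b/R^3$. By Eq.~(\ref{relative}), this function is at least $-5R^{-2}$ for $b\le4R$. A uniform well state shows that it is at most $-0.9\,n/R^3$ at $n$. With a physical end, both bounds change by $O(\e)$, which is negligible next to $n/R^3$. In every case $b>4R$.

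Let $\psi$ be a ground state on the first $b$ sites, and let $J$ be the last $3R$ of them. Minimality gives $\av{H'_J}\le3R^{-2}+C\eta\e^2$. By Eq.~(\ref{relative}), $\av{K_J}\le CR^{-2}$. The probability that $J$ is neither all $y$ nor all $z$ is at most $5\av{K_J}/\e^2\le C\xi^{-2}$. So for one of the two wells, the filter (\ref{filter}) satisfies $\|f\psi\|^2\ge1/4$.

Apply the identity (\ref{IMS}) to $H'$. The $n_j$ commute with $f$, and the $P_j$ contribute at most $CR^{-2}$ by Eq.~(\ref{comm}). That commutator bound also holds for $f^2=\sum_rc_r\Lambda_r$. Both $f\psi$ and $f^2\psi$ therefore have $K_J$-energy at most $CR^{-2}$. By Eq.~(\ref{relative}), $W_J$ contributes at most $CR^{-2}$ as well. Extending the state uniformly to $n$ sites costs at most
\[
C\e^{7/2}(n-b)\le(n-b)/R^3\le E(n)-E(b).
\]
This proves the claim.

Take cells of $\ell=10R$ sites, at distance more than $\e^{-3}/2+5$ from the ends, and set $d=4$. Let $B_a$ consist of cells $a$ and $a+1$ and five more sites on each side. Let $N_a$ now denote the number of dark sites in $B_a$, so that $K_{B_a}\ge\e^2N_a/5$. For any set $X$ of cells with spacing at least $d$, the joining argument for Eq.~(\ref{coercive}) gives
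\begin{equation}
H'-E_0\ge\sum_{a\in X}\Big(\frac{\e^2}{10}N_a-\frac C{R^2}\Big).
\label{dark}
\end{equation}

\emph{Dual variables.} Let $\sigma_j=\prod_{i\le j}(1-2\kb xx_i)$, and let $m_a$ be its average over cell $a$. Take reference values $\pm1$ and $\varrho=1/2$. If $B_a$ has no dark site, then $\sigma$ is constant on it. Hence $\chi_a\le N_a$.

Each $h'_j$ conserves dark parity, so it changes $\sigma$ only inside its own support. It thus changes $\Phi$ by at most $CM/\ell$. Its part that conserves the dark number can change $\Phi$ only when its support contains a dark site. Its remaining part has norm $O(\e^2)$. The hyperbolic-cosine formula of Appendix~\ref{D} now gives
\[
{\rm Re}(e^\Phi H'e^{-\Phi})\ge H'-\frac{CM^2}{\ell^2}\sum_{a\in X}(N_a+\e^2\ell).
\]
Take $M=c_0\xi$, with $c_0$ so small that $CM^2/\ell^2\le\e^2/20$. Then choose $\xi$ large, and finally $\eta$ small. By Eq.~(\ref{dark}), the hypothesis (\ref{hyp}) holds for $H'$ with $\Delta=\e^2/20$, and $M/d$ is as large as we wish.

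\emph{Decay.} The operator $O_i=U^\dagger S_i^\alpha U$ is supported within two sites of $i$ and reverses dark parity. The same holds for $O_j=U^\dagger S_j^{\alpha'}U$. Call the cells meeting these supports exceptional; there are at most four. The product $O_iO_j$ reverses $m_a$ for the other cells between $i$ and $j$, and commutes with all remaining $m_a$.

We may assume that $|i-j|$ exceeds a large multiple of $\ell$, since otherwise the theorem is trivial. For a ground state $\psi$ of $H'$, write the correlation as $\av{\psi,\T^TO_iO_j\T^T\psi}$ with $T\ge|i-j|$, and insert label projectors. At time zero, insert none for the exceptional cells and give them the label $*$.

Along the segment between $i$ and $j$ at time zero, the labels on the two sides of $O_iO_j$ are opposite, with $*$ unchanged. Judge each plaquette by the labels on its own side. Lemma~\ref{contour}(a) still applies, except that it gives no gain for the at most twelve plaquettes with an exceptional corner.

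Let $\Gamma$ be the bad component containing the exceptional vertices at $i$. Suppose that $|\Gamma|<c|i-j|/\ell$ for a small absolute $c$. Then $\Gamma$ is surrounded by a circuit of edge-adjacent good plaquettes that does not enclose $j$. Along this circuit the label is constant, except that it changes sign at each crossing of the segment. There is an odd number of crossings, which is a contradiction.

Summing over the possible $\Gamma$, and splitting each event into cylinders as before, we obtain
\[
|\av{S_i^\alpha S_j^{\alpha'}}|\le\sum_{n\ge c|i-j|/\ell}C^ne^{-M(n-12)/24}\le C'e^{-c'\e|i-j|}.
\]
This proves Theorem~\ref{decay}. \qed

\end{document}
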